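# Coherence and antibunching in the one-dimensional dipolar Bose liquid at any coupling and particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dilute one-dimensional dipolar Bose gas at its self-binding transition is both phase coherent and antibunched. This coexistence was found numerically for up to six atoms, in a regime where the Bogoliubov–de Gennes (BdG) method is accurate. Our bounds hold at every point of the transition line and are uniform in the particle number. They apply to the gas and to the self-bound liquid, including the thermodynamic limit. As the density vanishes, coherence extends over a diverging number of interparticle spacings, while the pair correlation at contact can be an arbitrarily small fraction of its plateau value. This happens even though the BdG occupation numbers diverge. We also locate the transition exactly and determine the binding energy and density of the liquid up to constant factors.

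*Introduction.* Strong contact repulsion in one dimension (1D) produces antibunching and normally destroys coherence. Tüzemen, Marciniak and Pawłowski [1] observed that dipolar attraction can restore the coherence without removing the antibunching. Their ab initio calculations, for $N=4$ and $6$ atoms, show a narrow region of low depletion along the gas–liquid crossover, which they connect with the accuracy of the BdG method. They leave open whether the effect survives for large $N$ and beyond the reach of BdG.

Dipolar droplets in 1D have also been studied with extended mean-field equations, variational states and Monte Carlo simulations [2–4]. Effective theories predict that, near a zero of the two-body coupling, an emergent three-body repulsion with logarithmically small strength stabilizes a dilute liquid [5,6]. The rigorous theory of dilute 1D gases in Ref. [7] concerns repulsive potentials.

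In this Letter we prove the coexistence of coherence and antibunching directly from the two-body Hamiltonian, with no weak-coupling assumption. The main result is Theorem 2. Complete proofs are in the Supplemental Material.

*The model.* We use the Hamiltonian of Ref. [1], in units $\hbar=m=\sigma=1$, where $\sigma$ is the transverse oscillator length:

$$H=-\frac12\sum_i\partial_i^2+\sum_{i<j}\big[g\,\delta(x_{ij})-U(x_{ij})\big],\qquad U(x)=\frac{g_{dd}}2\int_0^\infty q^2e^{-q^2/2-q|x|}\,dq. \tag{1}$$

Here $x_{ij}=x_i-x_j$. The function $U$ is positive, decreases with $|x|$, has integral $g_{dd}$ and decays as $|x|^{-3}$. The bosons move on the line, or on a ring of length $L$, where $U$ is periodized. The ground-state energy is $E_N$.

Let $\phi$ be the solution of

$$\phi(x)=1-\int_{|x|}^\infty (s-|x|)\,U(s)\phi(s)\,ds, \tag{2}$$

and set

$$p=\phi(0),\qquad g_*=2\phi'(0^+)/p .$$

The function $\phi$ is positive for $g_{dd}$ below a finite value $g_{hc}$, and is then the zero-energy two-body state at $g=g_*$. As $g_{dd}$ runs from $0$ to $g_{hc}$, $p$ goes continuously from $1$ to $0$ and $g_*$ from $0$ to $\infty$. The line $g=g_*$ therefore reaches every strength of contact repulsion.

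Fix any $g_{dd}\in(0,g_{hc})$. The positive constants $c,C,n_0$ depend only on $g_{dd}$, and in particular not on $N$ or $L$. For $n<n_0$ write $\Lambda=\ln(1/n)$. We consider two regimes.

- **Ring (R).** Here $N\ge2$, $n=N/L$ and $|g-g_*|\le n/\Lambda$. The state $\Psi$ is the ground state.
- **Droplet (D).** The atoms move on the line, $n$ is defined by $g_*-g=n/\Lambda$, and $N\ge\sqrt\Lambda$. The state $\Psi$ is any real normalized bosonic state with energy at most $E_N/2$.

In both regimes the Lieb parameter $\gamma=g/n$ diverges as $n\to0$.

*Ground-state energy and self-binding.* We first identify $g=g_*$ as the gas–liquid boundary.

**Theorem 1.** *On the line, $E_N=0$ for all $N$ if $g\ge g_*$, and $E_N<0$ for all $N\ge2$ if $g<g_*$. In regime (D),*

$$-C\,\frac{n^2}{\Lambda}\le \frac{E_N}{N}\le -c\,\frac{n^2}{\Lambda}. \tag{3}$$

The binding energy per particle is thus of order $(g_*-g)^2\ln[1/(g_*-g)]$, the scaling expected from Refs. [5,6].

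The first statement excludes Borromean binding, which does occur in other 1D systems [8]. Its closest rigorous precedent known to us is the many-particle Hardy inequality for impenetrable particles with inverse-square attraction [9].

*Quantum depletion and pair correlations.* Define

$$g^{(1)}(x)=\int\Psi(x_1+x,x_2,\dots)\,\Psi(x_1,x_2,\dots),\qquad \rho(x)=\Big\langle\sum_{i\ne j}\delta(x_{ij}-x)\Big\rangle .$$

The quantity $\rho(x)/N$ is the mean density at distance $x$ from an atom. On the ring it equals $n\,g^{(2)}(x)$.

**Theorem 2.** *The following hold in both regimes (R) and (D).*

*(a) Coherence. For all $x$,*

$$1-g^{(1)}(x)\le C\Big(\frac{(nx)^2}{\Lambda}+n\Lambda\Big). \tag{4}$$

*The fraction of atoms with momentum $|k|>k_0$ is at most $C[\,n^2/(k_0^2\Lambda)+n\Lambda\,]$. On the ring, the depletion satisfies*

$$\delta N/N\le C N^2/\Lambda. \tag{5}$$

*(b) Antibunching. Let $\bar n=\rho(0)/(Np^2)$. Then $cn\le\bar n\le Cn$, and*

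$$\int U(x)\,\Big|\frac{\rho(x)}{N\bar n}-\phi(x)^2\Big|\,dx\le C\sqrt{n/\Lambda}, \tag{6}$$

*where on the ring the integral runs over $|x|\le L/2$.*

By (b), the density around an atom rises from $p^2\bar n$ at contact to a plateau $\bar n\asymp n$. The ratio $p^2$ takes every value in $(0,1)$ along the transition line. In regime (D), this also shows that the local density of the liquid is of order $(g_*-g)\ln[1/(g_*-g)]$.

By (a), the same state is coherent over distances $|x|\ll\sqrt\Lambda/n$, however large $N$ is. All but a vanishing fraction of the atoms have momenta $|k|\ll n$. A ring with $N\ll\sqrt\Lambda$ atoms is completely condensed.

The BdG method does not explain this limit. Since $g_*>g_{dd}$, the net coupling $V_0=g-g_{dd}$ stays positive. At fixed $N$ and $L\to\infty$, the ratio $nV_k/(k^2/2)$ at $k=2\pi/L$ diverges, and so does the BdG occupation $|v_k|^2$. The true depletion nevertheless tends to zero by Eq. (5).

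The proof follows the actual mechanism. An exact identity writes the critical Hamiltonian as a sum of nonnegative terms (Lemma 1). These terms force a three-body repulsion (Lemma 3). Each atom therefore sees a dilute set of scatterers, and crosses each of them with almost no loss of amplitude.

*Relation to experiments.* The transition line follows from the one-variable equation (2). The function $w=\phi'/\phi$ obeys $w(x)=\int_x^\infty(U+w^2)$ for $x>0$, and $g_*=2w(0^+)$. Inserting $w\ge\int_x^\infty U$ gives

$$g_*\ge g_{dd}+\tfrac12\sqrt{\tfrac\pi2}\Big[1-\tfrac{\ln(1+\sqrt2)}{\sqrt2}\Big]g_{dd}^2\ \ge\ g_{dd}+0.236\,g_{dd}^2 .$$

The droplet example of Ref. [1] has $g=0.25$ and $g_{dd}=0.2375$. Since then $g_*>0.2508$, it is self-bound for every $N\ge2$.

Theorem 2 is asymptotic and its convergence is logarithmic, so it does not give numerical error bars at present experimental densities. We have not determined the sharp constants in Eq. (3) or in $\bar n/n$. We also make no claim of true long-range order in the thermodynamic limit.

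In conclusion, the suppression of depletion seen in Ref. [1] is neither a few-body effect nor restricted to the BdG regime. At low density it occurs along the entire gas–liquid boundary and inside the adjacent liquid, with arbitrarily strong antibunching.

## Supplemental Material

All states are real and normalized, and $T=\|\nabla\Psi\|^2$. On the ring, $|x|$ denotes the ring distance.

### A. The two-body problem

For an even bounded $W\ge0$ with $\int|x|W<\infty$, let $\phi_W$ solve Eq. (2) with $W$ in place of $U$. If $\phi_W>0$, it is concave and nondecreasing on $(0,\infty)$, and

$$-\phi_W''+g_W\,\delta\,\phi_W=W\phi_W,\qquad g_W=2\phi_W'(0^+)/\phi_W(0).$$

Gronwall's inequality and the Wronskian identity give

$$\sup|\phi_W-\phi_{\tilde W}|\le C\!\int|x|\,|W-\tilde W|,\qquad g_W-g_{\tilde W}=\frac{\int(W-\tilde W)\phi_W\phi_{\tilde W}}{\phi_W(0)\phi_{\tilde W}(0)}. \tag{S1}$$

Here $C$ depends on bounds for $\int|x|W$ and $\int|x|\tilde W$, and the second formula assumes that both solutions are positive.

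In particular $\phi$ depends continuously on $g_{dd}$. Positivity of $\phi$ implies $\int Uf^2\le\int f'^2$ for $f\in C_c^\infty(0,\infty)$, which fails for large $g_{dd}$. By monotonicity of $\phi$, positivity is first lost at $x=0$. This defines $g_{hc}$. The relation $g_*p=\int U\phi$ shows that $g_*>g_{dd}$, and that $g_*\to\infty$ as $p\to0$.

We truncate the potential at a large distance $r$. Let $U_r=U\,1_{|x|\le r}$, with corresponding $\phi_r$, $g_r$ and $p_r=\phi_r(0)$. Then

$$|\phi_r-\phi|\le \frac Cr,\qquad 0\le g_*-g_r\le \frac C{r^2},\qquad 1-\phi_r\le\frac{C}{1+|x|},\qquad|\phi_r'|\le\frac C{(1+|x|)^2}. \tag{S2}$$

On the ring we require $L\ge300r$. The constants in Sections C and D do not depend on $r$.

### B. A multiple-scattering identity

We freeze all atoms but one, as is customary in lower bounds for Bose gases [10]. For the remaining atom we use a multiple-scattering function of Foldy type [11].

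Let $W$ have compact support, contained in $[-L/2,L/2]$ on the ring, and assume $\phi_W>0$. Put $\omega=1-\phi_W$. For a finite set $Y=\{y_j\}$ of distinct points define

$$M_{jk}=\omega(y_j-y_k)+\phi_W(0)\,\delta_{jk},\qquad a=M^{-1}\mathbf 1,\qquad \theta_Y(x)=1-\sum_ja_j\,\omega(x-y_j).$$

Equation (2) expresses $\omega$ as a positive mixture of the triangle functions $(s-|x|)_+$. Each of these is the autocorrelation of an interval, and hence positive semidefinite (Pólya's criterion). So $M$ is positive definite, with unit diagonal. The equation $Ma=\mathbf 1$ says that $\theta_Y(y_j)=\phi_W(0)a_j$. Therefore

$$-\theta_Y''+g_W\sum_j\delta_{y_j}\theta_Y=\sum_ja_j\,(W\phi_W)(\cdot-y_j). \tag{S3}$$

For atom $i$, let $Y_i$ be the set of the other atoms and $a^{(i)}$ its weights. Define

$$\theta_i=\theta_{Y_i}(x_i),\qquad A_i=\frac{\theta_{Y_i}'(x_i)}{\theta_i},\qquad D_i=\partial_i-A_i,\qquad \tau_{ij}=\frac{a^{(i)}_j}{\theta_i},$$

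$$R_{ij}=W(x_{ij})\big[\phi_W(x_{ij})(\tau_{ij}+\tau_{ji})-2\big].$$

**Lemma 1.** *We have $0<a_j\le1$ and $0<\theta_Y\le1$. Moreover $R_{ij}\ge0$, and for every third atom $l$,*

$$R_{ij}\ge W(x_{ij})\,[\omega(x_{il})-\omega(x_{jl})]^2. \tag{S4}$$

*For every $\Psi\in H^1$,*

$$T+g_W\rho(0)-\int W\rho=\sum_i\|D_i\Psi\|^2+\sum_{i<j}\langle R_{ij}\rangle\ \ge0. \tag{S5}$$

*Proof.* Let $M$ and $a$ refer to the full configuration, and let $\Gamma=M^{-1}$. Extend $a^{(i)}$ by zero at $i$. Then $Ma^{(i)}=\mathbf 1-\theta_ie_i$, so $a^{(i)}=a-\theta_i\Gamma e_i$. The $i$th component gives $a_i=\Gamma_{ii}\theta_i$.

Positivity of the weights is known for convex kernels on the line [12], and here it follows by induction on the number of points. For one point, $a=1$. If $a^{(i)}>0$, then $\theta_{Y_i}$ is positive at the points of $Y_i$ and concave between them. On the line it is also concave outside them and tends to $1$. So it is positive everywhere, and $a_i=\Gamma_{ii}\theta_i>0$. The upper bounds on $a_j$ and $\theta_Y$ now follow from $\omega\ge0$.

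The $j$th component gives $\tau_{ij}=\Gamma_{ii}a_j/a_i-\Gamma_{ij}$. With $z=\sqrt{a_j/a_i}\,e_i-\sqrt{a_i/a_j}\,e_j$, it follows that

$$\tau_{ij}+\tau_{ji}=z\cdot\Gamma z\ \ge\ 2v\cdot z-v\cdot Mv\qquad\text{for every vector }v.$$

Write $\varphi=\phi_W(x_{ij})\le1$ and $\Delta=\omega(x_{il})-\omega(x_{jl})$. Choose $v=(e_i-e_j-\Delta e_l)/\varphi$. Then

$$2v\cdot z\ge\frac4\varphi,\qquad v\cdot Mv=\frac2\varphi-\frac{\Delta^2}{\varphi^2}.$$

This proves (S4). Omitting the $e_l$ term proves $R_{ij}\ge0$ also for two atoms.

For fixed $Y_i$, integration by parts and (S3) give

$$\int|D_i\psi|^2=\int\psi'^2+g_W\sum_j\psi(x_j)^2-\int\sum_j\tau_{ij}\,(W\phi_W)(x_{ij})\,\psi^2. \tag{S6}$$

Integrating over $Y_i$ and summing over $i$ yields (S5). ∎

From now on $W=U_r$, unless stated otherwise. We write

$$q_i=|D_i\Psi|^2+\tfrac12\sum_{j\ne i}R_{ij}\Psi^2,\qquad Q=\sum_i\int q_i,\qquad Q(I)=\sum_i\int1_I(x_i)\,q_i .$$

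Lemma 1 then reads

$$2\langle H\rangle=Q+(g-g_r)\rho(0)-\int(U-U_r)\rho. \tag{S7}$$

### C. Local control of the scattering function

Write $\theta=\theta_Y$, $A=\theta'/\theta$ and $D=\partial-A$.

**Lemma 2.** *If the window $[x-s,x+s]$ contains at most $K$ points of $Y$, then*

$$|A(x)|\le C_K\Big[\frac1s+\sum_{|x-y_j|\le s}\frac1{(1+|x-y_j|)^2}\Big],\qquad \theta(x)\ge c_K\Big[1-\sum_{|x-y_j|>s}\omega(x-y_j)\Big]. \tag{S8}$$

*Proof.* Let $\vartheta(z)=1-\sum_{|x-y_j|>s}a_j\,\omega(z-y_j)$. On the window, $\vartheta\ge\theta>0$ and $\vartheta$ is concave. Hence $|\vartheta'(x)|\le\vartheta(x)/s$ and $\vartheta\le2\vartheta(x)$ there. For $y_j$ in the window,

$$a_j=\theta(y_j)+a_j\omega(0)\le\vartheta(y_j)\le2\vartheta(x).$$

By (S2) and $a_j\le1$, both claims follow once we show that $\vartheta(x)\le C_K\theta(x)$.

Equation (S3) gives $A'\le g_r\sum_j\delta_{y_j}-A^2$. Suppose that $B_0=A(z)-g_rK>0$ at some $z\in[x,x+s]$. On $[x-s,z]$ the function $B(z')=B_0+\int_{z'}^zA^2$ satisfies $B\le A$, so $(1/B)'\ge1$. This forces $B_0\le1/s$.

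Thus $A\le g_rK+1/s$ on the right half of the window. By reflection, $-A$ obeys the same bound on the left half. For $y_j$ in the window we obtain

$$p_ra_j=\theta(y_j)\le e^{g_rK|x-y_j|+1}\,\theta(x).$$

Choose a length $d_K$ with $4K\omega(d_K)\le1$. In the sum $\vartheta(x)-\theta(x)=\sum_{|x-y_j|\le s}a_j\omega(x-y_j)$, points farther than $d_K$ from $x$ contribute at most $\vartheta(x)/2$. The other points contribute at most $C_K\theta(x)$. ∎

Let $J$ be an interval of length at most $7s$, with at most $K$ points of $Y$ within distance $s$ of it. Lemma 2 gives $\int_J|A|\le C_K$. Integrating $\psi'=A\psi+D\psi$, we find

$$\psi(x)^2\le C_K\Big[\psi(x')^2+s\int_J|D\psi|^2\Big],\qquad x,x'\in J. \tag{S9}$$

### D. Emergent three-body repulsion

Let $N_I$ be the number of atoms in an interval $I$. With $I=[u,u+s]$, define

$$S(s)=\frac1s\int du\,\big\langle N_I^2\,1(N_I\ge3)\big\rangle .$$

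The expected number of ordered pairs belonging to a triple of diameter at most $s/2$ is at most $2S(s)$.

**Lemma 3.** *For $1\le s\le20r$, we have $S(s)\le Cs^2\ln(2+s)\,Q$.*

*Proof.* Let $I^*=[u-6s,u+7s]$, a union of 13 translates of $I$. Note that $s^{-1}\int du\,Q(I^*)=13Q$. The subdivision in Step 3 is in the spirit of the covering arguments of Ref. [13].

*Step 1: boundedly many atoms.* We show that, for fixed $d>0$ and all $s\ge d$,

$$\big\langle1(N_I\ge3,\ N_{I^*}\le K)\big\rangle\le C_{K,d}\,s^2\ln(2+s)\,Q(I^*). \tag{S10}$$

Take $u=0$ and suppose that atoms $1,2,3$ lie in $I$. Freeze all atoms except 2 and 3, and let $J=[-4s,3s]$. Two applications of (S9) give

$$\int_{I^2}\Psi^2\le C_K\int_\Omega\Psi^2+C_Ks^2\int_{J^2}\big(|D_2\Psi|^2+|D_3\Psi|^2\big),$$

where $\Omega$ is the rectangle $x_2-x_1\in[s,5s/4]$, $x_1-x_3\in[5s/4,2s]$.

Now set $x_2=x_1+t$ and $x_3=x_1-\lambda t$, with $t\in[d,2s]$ and $\lambda\in[1,2]$. This region lies in $J^2$, contains $\Omega$, and has area element $t\,dt\,d\lambda$. Along a ray of fixed $\lambda$,

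$$\partial_t\Psi=(A_2-\lambda A_3)\Psi+D_2\Psi-\lambda D_3\Psi .$$

The displacement of a moving atom from any other atom changes at a constant rate of modulus at least one. So (S8) gives $\int(|A_2|+2|A_3|)\,dt\le C_K$. By Cauchy–Schwarz,

$$\Psi(t)^2\le C_K\Big[\Psi(t')^2+\ln\frac{2s}d\int_d^{2s}\big(|D_2\Psi|^2+|D_3\Psi|^2\big)\,t''\,dt''\Big].$$

For $t'\in[d,2d]$, Eq. (S4) gives

$$R_{12}\ge U(t')\big[\omega(\lambda t')-\omega((1+\lambda)t')\big]^2\ge c_d .$$

The last inequality holds for large $r$ because $\phi_r\to\phi$ uniformly and $\phi$ is strictly increasing.

Average over $t'\in[d,2d]$, then integrate over $\Omega$ and the frozen coordinates. When we sum over the labels of the three atoms, each $q_i$ is counted at most $3K^2$ times. This proves (S10).

*Step 2: short intervals.* Let $s\in[d,d_0]$, where $d=d_0/2000$ and $d_0\le1/g_*$ will be chosen small. Fix an integer $K_0\ge\max(3,d^{-2})$. In this step, constants without a subscript do not depend on $d_0$.

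Consider an atom $i$ such that at least $K_0$ of the other atoms lie in $I$. Let $\chi$ equal one on $I$, vanish outside $I'=[u-s,u+2s]$, and satisfy $|\chi'|\le1/s$. Apply (S6) to $\chi\psi$, using

$$\tau_{ij}(U_r\phi_r)(x_{ij})\le R_{ij}+2U_r(x_{ij}),\qquad \|D(\chi\psi)\|^2\le2\|\chi D\psi\|^2+2\|\chi'\psi\|^2 .$$

If $x_i\in I'$ and $|x_{ij}|\ge5s$, pick another atom $l\in I$. Then $|x_{il}|\le2s$ and $|x_{jl}|\ge3s$, so (S4) gives $U_r(x_{ij})\le C_dR_{ij}$. All remaining atoms $j$ lie in $I^*$. Since $s^{-2}\le N_{I^*}$, we obtain

$$\int_I\psi'^2+g_r\sum_{x_j\in I,\ j\ne i}\psi(x_j)^2\le C_d\int_{I^*}q_i+C\int_{I^*}N_{I^*}\psi^2. \tag{S11}$$

To bound the left side from below, cut $I$ into $\lfloor N_I/2\rfloor$ equal cells, of length $\ell\le3s/N_I$. If a cell contains another atom at $y$, then

$$\int_{\rm cell}\psi^2\le\frac{2\ell}{g_r}\Big[g_r\psi(y)^2+\int_{\rm cell}\psi'^2\Big].$$

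At least $N_I/2$ atoms share a cell with another atom. Summing (S11) over $i$ therefore gives

$$\frac{g_r}{12s}\big\langle N_I^2\,1(N_I>K_0)\big\rangle\le C_dQ(I^*)+C\big\langle N_{I^*}^2\,1(N_I\ge3)\big\rangle .$$

Let $S_>$ be defined like $S$, but with the condition $N_I>K_0$. Bound $N_{I^*}$ by 13 times the largest occupation of its 13 parts, and integrate over $u$. This yields

$$S_>(s)\le C_dQ+Cs\,S(s).$$

If $N_{I^*}>13K_0$, the most occupied part has more than $K_0$ atoms. Otherwise (S10) applies. Hence

$$S(s)\le C_dQ+13\,S_>(s).$$

For a small enough $d_0$, these two inequalities give $S(s)\le C_dQ$ on $[d,d_0]$.

*Step 3: induction on scales.* Let $s>d_0$, $h=2000$ and $K=52h$. Cut $I^*$ into $13h$ cells of length $s/h$. If $N_{I^*}>K$, at least half of these atoms lie in cells holding three or more. By Cauchy–Schwarz,

$$N_{I^*}^2\le52h\sum_{\rm cells}N_{\rm cell}^2\,1(N_{\rm cell}\ge3).$$

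If $N_{I^*}\le K$, we use (S10). Integration over $u$ gives

$$S(s)\le Cs^2\ln(2+s)\,Q+676\,h\,S(s/h).$$

Thus $F(s)=S(s)/[s^2\ln(2+s)]$ satisfies $F(s)\le CQ+\frac12F(s/h)$. Iterating down to $[d,d_0]$ proves the lemma. ∎

**Lemma 4.** *Let $X=N/r+r\ln r\,Q$. Then*

$$\rho(0)\le CX,\qquad\int\omega\rho\le C\ln r\,X,\qquad\int(U-U_r)\rho\le \frac{CN}{r^3}+\frac{C\ln r}{r}\,Q .$$

*Proof.* We first show that

$$\int_{|x|\le s}\rho\le CsX\qquad(1\le s\le r). \tag{S12}$$

Fix atom $i$ and the set $Y$ of the others. Let $\ell_j$ be the smaller of $4r$ and the distance from $y_j$ to the rest of $Y$.

Pairs with $|x_i-y_j|\le s$ and $\ell_j<4s$ belong to a triple of diameter at most $5s$. They contribute at most $2S(10s)\le CsX$.

For $\ell_j\ge4s$, the intervals $J_j=[y_j-\ell_j/4,\,y_j+\ell_j/4]$ are disjoint. Equation (S9) with $K=1$ gives

$$\int_{|x-y_j|\le s}\psi^2\le\frac{Cs}{\ell_j}\int_{J_j}\psi^2+Csr\int_{J_j}|D\psi|^2 .$$

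After summing over $i$ and $j$, the gradient terms contribute at most $CsrQ$. The first terms with $\ell_j=4r$ contribute at most $CsN/r$. Those with $t\le\ell_j<\min(2t,4r)$ contribute at most

$$C(s/t)\,S(5t)\le Cst\ln r\,Q .$$

Summing over dyadic $t<4r$ proves (S12).

A dyadic decomposition and (S12) now give $\int U_r\rho\le CX$ and $\int\omega\rho\le C\ln r\,X$. Equation (S5) gives $g_r\rho(0)\le Q+\int U_r\rho\le CX$.

Finally, $U-U_r\le Cf$ with $f(x)=\max(|x|,r)^{-3}$, also after periodization. The function $f$ changes by a bounded factor under shifts of size $r$. With $N_u=N_{[u,u+r]}$, Young's inequality yields

$$\sum_{i,j}f(x_{ij})\le\frac C{r^2}\iint N_u\,f(u-u')\,N_{u'}\,du\,du'\le\frac C{r^4}\int N_u^2\,du .$$

The expectation of the right side is at most $Cr^{-3}[2N+S(r)]$, and Lemma 3 completes the proof. ∎

### E. Energy bounds and proof of Theorem 1

*The threshold.* If $g\ge g_*$, Eqs. (S2) and (S7) give $\langle H\rangle\ge-CN^2r^{-3}$ on the line. Letting $r\to\infty$ shows that $E_N\ge0$. Spreading the atoms out gives $E_N\le0$.

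If $g<g_*$, use $\phi(x)\chi(x/B)$ as a relative wave function, where $\chi$ is a smooth cutoff with $\chi(0)=1$. Its unnormalized energy is $(g-g_*)p^2+O(1/B)$, which is negative for large $B$. Placing the other atoms far away gives $E_N<0$.

*Lower bound.* In regimes (R) and (D), take $r=\epsilon/n$ with a small fixed $\epsilon$. Then $|g-g_r|\le2n/\Lambda$ and $r\ln r\le\epsilon\Lambda/n$. Equation (S7) and Lemma 4 give

$$2\langle H\rangle\ge\tfrac12Q-CNn^2/\Lambda. \tag{S13}$$

This proves the lower bound in Eq. (3).

*Upper bound.* Put $\nu$ atoms, with $2\le\nu\le3\sqrt\Lambda$, in an interval of length $B\ge\nu/n$. Let $\chi$ be a fixed smooth bump, rescaled to this interval and normalized in $L^2$. We use the trial state

$$\Psi=\Pi\,\Xi,\qquad \Pi=\prod_{i<j}\phi_r(x_{ij}),\qquad \Xi=G\prod_i\chi(x_i).$$

Here $G=\min\{1,(4\ln\Delta_3/\ln r-1)_+\}$, where $\Delta_3$ is the smallest diameter of any triple. For $\nu=2$ we set $G=1$.

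We have $0\le1-\Pi^2G^2\le2\sum_{i<j}\omega(x_{ij})+1(\Delta_3<\sqrt r)$. Consequently

$$\|\Psi\|^2\ge1-C\nu^2\ln r/B-C\nu^3r/B^2=1-o(1).$$

The same estimate on the plane $x_1=x_2$ gives $\rho(0)=[1+o(1)]\,\nu(\nu-1)\,p_r^2\int\chi^4$. Thus $\rho(0)\asymp\nu^2/B$.

With $w=\phi_r'/\phi_r$, integration by parts gives

$$T+g_r\rho(0)-\int U_r\rho=\int\Pi^2|\nabla\Xi|^2-\int\Pi^2\Xi^2\sum_{i,j,k\ \rm distinct}w(x_{ij})w(x_{ik}).$$

The gradient of the bumps costs at most $C\nu/B^2$. The gradient of $G$ costs at most

$$\frac{C\nu^3}{B^2\ln^2r}\int_{r^{1/4}}^{r^{1/2}}\frac{dt}t\le\frac{C\nu^3}{B^2\Lambda}.$$

On the support of $G$, at least one of $|x_{ij}|$ and $|x_{ik}|$ is $r^{1/4}/2$ or more. By (S2), the last term is therefore at most $C\nu^3B^{-2}r^{-1/4}$. Dropping the attractive tail, we get

$$2\langle H\rangle\le\frac{C\nu}{B^2}+\frac{C\nu^3}{B^2\Lambda}+(g-g_r)\rho(0). \tag{S14}$$

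On a whole ring we may take $\chi$ constant, and the first term is then absent.

Groups of atoms in disjoint intervals only attract each other. Their products are admissible trial states, because the unrestricted ground-state energy equals the bosonic one.

In regime (D), take $\nu=\lceil\sqrt\Lambda\rceil$ and $B=\nu/n'$. Since $g-g_r\le-n/(2\Lambda)$, Eq. (S14) gives

$$E_\nu/\nu\le(Cn'^2-cnn')/\Lambda .$$

Choose $n'$ to be a small multiple of $n$. Then $E_N\le\lfloor N/\nu\rfloor E_\nu$ completes the proof of Theorem 1. ∎

In regime (R), use the whole ring if $N\le2\sqrt\Lambda$. Otherwise split the atoms into groups with $\sqrt\Lambda\le\nu\le3\sqrt\Lambda$, in arcs of length $\nu/n$. Either way, $E_N\le CNn^2/\Lambda$.

By (S13) and Lemma 4, in both regimes we now have

$$Q\le\frac{CNn^2}\Lambda,\qquad\rho(0)\le CNn,\qquad\int\omega\rho\le CNn\Lambda,\qquad\int(U-U_r)\rho\le CNn^3. \tag{S15}$$

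### F. Correlation functions and proof of Theorem 2

*Coherence.* Let $Y$ be the set of atoms other than atom 1, and let $b=C_1\ln r$. Call a point of $Y$ *crowded* if it belongs to a triple in $Y$ of diameter at most $b$. Define

$$\zeta=\min\Big\{1,\Big(\frac{\operatorname{dist}(x_1,\text{crowded points})}r-1\Big)_+\Big\},\qquad \Phi=\frac{\zeta\,\Psi}{\theta_1},$$

with $\zeta=1$ if there are no crowded points.

Where $\zeta>0$, every interval of length $b$ inside $[x_1-r,x_1+r]$ contains at most two points of $Y$. Since $\omega$ vanishes beyond $r$,

$$\sum_{|x_1-y_j|>b}\omega(x_1-y_j)\le\frac{C\ln r}b\le\frac12$$

for large $C_1$. Lemma 2 with $s=b$ and $K=4$ then gives $\theta_1\ge c$ wherever $\zeta>0$.

Next we bound the probability $\beta$ that $\zeta<1$. Let $Z_u$ count the atoms in $[u,u+4r]$ that belong to a triple of diameter at most $b$. Let $N_u$ count all atoms there. An atom within $2r$ of such a triple shares the interval with one of its members for a set of $u$ of measure at least $2r$. By Cauchy–Schwarz,

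$$N\beta\le\frac1{2r}\Big(\int\langle N_u^2\rangle\,du\Big)^{1/2}\Big(\int\langle Z_u\rangle\,du\Big)^{1/2}\le C\sqrt{[N+S(4r)]\,S(2b)}.$$

Lemma 3 and (S15) give $S(4r)\le CN$ and $S(2b)\le CNn^2\Lambda^2$. Hence $\beta\le Cn\Lambda$.

We have $\partial_1\Phi=(\zeta D_1\Psi+\zeta'\Psi)/\theta_1$ and $(1-\theta_1)^2\le\sum_j\omega(x_1-y_j)$. Bosonic symmetry and (S15) therefore give

$$\|\partial_1\Phi\|^2\le\frac{CQ}N+\frac{C\beta}{r^2}\le\frac{Cn^2}\Lambda,\qquad \|\Psi-\Phi\|^2\le C\beta+\frac CN\int\omega\rho\le Cn\Lambda .$$

Equation (4) follows from

$$\sqrt{2[1-g^{(1)}(x)]}=\|\Psi(x_1+x,\dots)-\Psi\|\le|x|\,\|\partial_1\Phi\|+2\|\Psi-\Phi\| .$$

The projection of $\Psi$ onto $|k_1|>k_0$ has norm at most $\|\partial_1\Phi\|/k_0+\|\Psi-\Phi\|$, which gives the momentum bound. Averaging Eq. (4) over the ring gives Eq. (5), since $n\Lambda^2\le C$.

*Local density.* The bound $\bar n\le Cn$ is contained in (S15).

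In regime (D), Eqs. (3), (S7) and (S15) give

$$\frac{2n}\Lambda\,\rho(0)\ge\frac{cNn^2}\Lambda-CNn^3 .$$

Hence $\rho(0)\ge cNn$.

For the remaining steps, apply Lemma 1 to a different potential $W$ and subtract the identity (S5) for $U_r$. This gives

$$\int(W-U_r)\rho\le Q+(g_W-g_r)\rho(0). \tag{S16}$$

In regime (R), let $s=\min(2/n,L/2)$ and $W=U_r+\epsilon_1(n/s)\,1_{|x|\le s}$. For a small fixed $\epsilon_1$, Eq. (S1) gives $\phi_W>0$ and $g_W-g_r\le C\epsilon_1n$.

Moreover $\int_{|x|\le s}\rho\ge N$. This is immediate if $s=L/2$. If $s=2/n$, then with $I=[u,u+s]$ Jensen's inequality gives

$$\int_{|x|\le s}\rho\ge\frac1s\int\langle N_I(N_I-1)\rangle\,du\ge N(ns-1)=N .$$

Equations (S15) and (S16) now yield $\rho(0)\ge cNn-CNn/\Lambda$. So $\bar n\ge cn$ in both regimes.

*Antibunching.* Let $W=U_r+\varepsilon f$, with $f$ even, $|f|\le U_r$ and $\varepsilon>0$ small. Then $W\ge0$ and $\phi_W>0$. By (S1), uniformly in $f$ and $r$,

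$$g_W-g_r=\varepsilon\,p_r^{-2}\int f\phi_r^2+O(\varepsilon^2).$$

Choose $f=U_r\operatorname{sgn}[\rho-\rho(0)\phi_r^2/p_r^2]$. Equation (S16) becomes

$$\int U_r\Big|\rho-\rho(0)\frac{\phi_r^2}{p_r^2}\Big|\le\frac Q\varepsilon+C\varepsilon\rho(0).$$

With $\varepsilon=\sqrt{n/\Lambda}$, the right side is at most $CNn\sqrt{n/\Lambda}$. Replacing $U_r,\phi_r,p_r$ by $U,\phi,p$ changes the left side by at most $CNn^2$, by (S2) and (S15). Dividing by $N\bar n\ge cNn$ proves Eq. (6). ∎
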